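# Polylogarithmic Labeling Schemes for Balanced Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study labeling schemes for balanced matrices, the class of Berge and Truemper that contains all totally balanced and all totally unimodular matrices. Let $n$ be the number of rows plus the number of columns. We prove that the nonzero entries of every balanced $\{0,\pm1\}$-matrix can be covered by submatrices with totally balanced support, so that each row and column lies in only $\log^{O(1)} n$ of them.

Combined with the recent labels of Chakraborty and Jo for $\Gamma$-free matrices, this gives row and column labels of $\log^{O(1)} n$ bits from which any entry can be read. In particular, there are only $2^{n\log^{O(1)} n}$ balanced matrices of size $n$. The best previous bounds known to us were polynomially larger. The labels can be constructed in expected polynomial time.

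## 1 Introduction

A matrix with entries in $\{0,\pm1\}$ is *balanced* if, in every square submatrix with exactly two nonzero entries per row and per column, the entries sum to a multiple of four. Berge [Ber72] introduced the binary case and Truemper [Tru82] the signed case. Balanced matrices are one of the basic classes for which packing, covering and partitioning programs have integral optima [CCV06].

A binary matrix is balanced exactly when its bipartite graph has no induced cycle of length $2 \bmod 4$. It is *totally balanced* if the graph has no induced cycle of length at least six. Equivalently, its rows and columns can be permuted to avoid the submatrix $\Gamma=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ [AF84].

A *labeling scheme* gives each row and column a binary string, so that an entry can be computed from the strings of its row and column alone [KNR92]. Short labels imply that a class has few members. The converse fails even for hereditary classes [HH22].

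Spinrad [Spi95] proved that there are $2^{\Theta(m\log^2 m)}$ $\Gamma$-free $m\times m$ matrices, and asked for labels of matching length. Chakraborty and Jo [CJ26] recently found such labels, which settles the totally balanced case.

For balanced matrices, we know of no comparable bound on either the count or the label length. Binary balanced matrices have VC-dimension at most two, so spanning paths of low crossing number give labels of $\sqrt n\log^{O(1)}n$ bits [Wel88, Alo24]. This is the best earlier bound we are aware of.

**Our results.** The *support* of a matrix is the binary matrix that marks its nonzero entries. Our main result reduces balanced matrices to totally balanced ones.

**Theorem 1.1.** *Let $M$ be a balanced $p\times q$ matrix and let $n=p+q$. The nonzero entries of $M$ can be covered by submatrices with totally balanced support, so that each row and each column lies in $O(\log^{17} n)$ of them. If $M$ is binary, the bound is $O(\log^{11} n)$.*

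**Theorem 1.2.** *Balanced matrices admit row and column labels of $O(\log^{19} n)$ bits, and binary balanced matrices admit labels of $O(\log^{13} n)$ bits. Entries are decoded in polylogarithmic time. Every scheme needs $\Omega(\log^2 n)$ bits.*

We have not optimized the exponents, and they do not match the lower bound.

## 2 Overview of Techniques

We work in the bipartite graph of $M$. A *tile* is an induced subgraph with no induced cycle of length at least six. The goal is to cover all edges by tiles that overlap little.

### 2.1 Tiles from connected sets

Take two connected sets with no edge between them. Consider the rows that see only the first set and the columns that see only the second. A parity argument shows that these rows and columns induce no path on six vertices, so they are easy to tile.

### 2.2 Reduction to neighborhoods

Split the uncovered edges into expanders. In each expander we find one of two things: such pairs of connected sets, or disjoint subgraphs whose rows have a common neighbor. In both cases they account for a $1/\log^{O(1)}n$ fraction of the edges. It is therefore enough to tile the rows in the neighborhood of a single column.

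### 2.3 Tiling a neighborhood

A neighborhood can be arbitrarily complicated, because adding an all-ones column to a binary matrix can place every row in it. We use a doubly lexical ordering to rule this out. If a set of rows is already told apart by the columns to the left of a block of columns, then every neighborhood inside that block is a tile.

A heavy-path decomposition arranges for the rows to be told apart. One remaining case gives a matrix that is $\Gamma$-free only between classes of columns. We handle it by extending the rank-doubling argument of [CJ26].

**Organization.** Section 3 fixes notation. Sections 4–7 prove Theorem 1.1, and Sections 8 and 9 prove Theorem 1.2. Sections 10–12 cover construction time, applications and related work.

## 3 Model and Notation

A labeling scheme has a single decoder, which receives a row label and a column label and nothing else. Running times refer to the word RAM with $\Theta(\log n)$-bit words. Logarithms have base two.

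Let $G$ be the bipartite graph whose vertices are the rows and columns of $M$ and whose edges are the nonzero entries. Since $M$ is balanced, the entries along every induced cycle of $G$, including every 4-cycle, sum to $0 \bmod 4$.

For a vertex set $O$, let $N(O)$ be the set of vertices outside $O$ with a neighbor in $O$, and let $N[O]=O\cup N(O)$. Two sets are *anticomplete* if they are disjoint and no edge joins them.

A *piece* $G[X,Y]$ is the subgraph induced by a set $X$ of rows and a set $Y$ of columns.

**Definition 3.1.** A set of edges has *load at most $k$* if it can be covered by tiles so that every vertex lies in at most $k$ of them. The load of a piece is the load of its edge set.

A piece of a tile is a tile. Hence the tiles for a piece can be chosen inside it, and load does not increase when we pass to a smaller piece. We apply our lemmas to submatrices and transposes of $M$, and $n$ always refers to the original matrix.

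A dyadic interval $I$ of integers has a first half $I^-$ and a second half $I^+$. For $0\le i<i'\le n$, exactly one dyadic interval has $i\in I^-$ and $i'\in I^+$. We say that it *splits* $(i,i')$. Such intervals have $O(\log n)$ possible lengths, and intervals of equal length are disjoint.

## 4 Parity Obstructions

The signs of $M$ enter the proof of Theorem 1.1 only through the following observation.

**Lemma 4.1.** *If a list of induced cycles of $G$ uses every edge an even number of times, then its total length is divisible by four.*

*Proof.* Add up the entries along all the cycles. The sum is $0\bmod 4$. An edge used $2j$ times contributes $\pm2j\equiv 2j \pmod 4$. ∎

**Lemma 4.2.** *Let $a\,u\,m\,u'\,b$ be an induced path, and let $z$ be adjacent to $a$, $m$ and $b$. Then no path from $a$ to $b$ has its interior anticomplete to $\{u,m,u',z\}$.*

*Proof.* A shortest such path $Q$ is induced and has even length. It forms induced cycles with $a\,u\,m\,u'\,b$ and with $a\,z\,b$. Together with the 4-cycles $a\,u\,m\,z$ and $m\,u'\,b\,z$, these use each of their edges twice. Their total length is $2|Q|+14\equiv2 \pmod 4$, contrary to Lemma 4.1. ∎

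**Lemma 4.3 (Two covers).** *Let $O_1,O_2$ be connected and anticomplete. Let $X\subseteq N(O_1)\setminus N[O_2]$ be a set of rows, and let $Y\subseteq N(O_2)\setminus N[O_1]$ be a set of columns. Then $G[X,Y]$ has load at most $2$.*

*Proof.* Suppose that $G[X,Y]$ has an induced path $y_0x_1y_1x_2y_2x_3$ with $x_i\in X$. Let $P_{ij}$ be a shortest path from $x_i$ to $x_j$ with interior in $O_1$. Let $Q_{ij}$ be a shortest path from $y_i$ to $y_j$ with interior in $O_2$. The following five cycles are induced:

$$P_{12}+x_1y_1+y_1x_2,\qquad Q_{12}+y_1x_2+x_2y_2,\qquad P_{12}+Q_{02}+y_0x_1+x_2y_2,$$

$$P_{13}+Q_{12}+x_1y_1+y_2x_3,\qquad P_{13}+Q_{02}+y_0x_1+y_2x_3.$$

Each of the four paths and each of the five edges appears twice. The paths have even length, so the total length is $2\bmod4$. This contradicts Lemma 4.1.

Thus $G[X,Y]$ has no induced path on six vertices, and its components without an induced 6-cycle are tiles.

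Consider an induced 6-cycle $h_0\cdots h_5$ in $G[X,Y]$. Every other vertex of the piece has zero or two neighbors on it. Indeed, one neighbor would give an induced path on six vertices. Three neighbors would give three 4-cycles, which together with the 6-cycle violate Lemma 4.1.

A vertex $u$ adjacent to $h_{i-1}$ and $h_{i+1}$ can replace $h_i$ in the cycle. Every vertex outside the two cycles has an even number of neighbors on each, so $u$ and $h_i$ have the same neighbors in the piece. Hence the component is a 6-cycle with duplicated vertices. Three complete bipartite tiles, one for each row of the cycle, cover it with load $2$. ∎

## 5 Reduction to Neighborhoods

In this section $G$ may be any piece of the original graph, and $V$ denotes its set of columns. Fix $k\ge2$, and assume that

$$G[N(z),V]\text{ has load at most }k\text{ for every column }z.\tag{1}$$

The *volume* of a vertex set in a graph $F$ is the sum of its degrees. Put $\phi=1/(8\log n)$. We call $F$ an *expander* if it has no isolated vertex, and every set $S$ with at most half of the total volume is left by at least $\phi\operatorname{vol}(S)$ edges.

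**Lemma 5.1.** *Assume (1), and let $F$ be a spanning subgraph of $G$ that is an expander. Then there are vertex-disjoint pieces, each of load at most $k$, that together contain an $\Omega(1/\log^5n)$ fraction of the edges of $F$.*

*Proof.* Let $\pi(S)=\operatorname{vol}(S)/\operatorname{vol}(F)$, and give each edge of $F$ *mass* $1/\operatorname{vol}(F)$. The rows have total measure $1/2$, as do the columns. The edges of $F$ that meet $S$ have mass at most $\pi(S)$. Neighborhoods and components always refer to $G$.

If $\pi(S)\le\phi/4$, then $G-S$ has a component of measure more than $1/2$. Otherwise expansion would apply to every component, and they would send mass at least $\phi(1-\pi(S))>\pi(S)$ into $S$. We call this component the *giant*.

*Step 1: large neighborhoods.* Let $\varepsilon=\phi^2/100$. If some column $z$ has $\pi(N(z))\ge\varepsilon^2$, then the single piece $G[N(z),V]$ suffices. Assume there is no such column.

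Let $B$ be the set of rows $x$ with $\pi(N(x))>\varepsilon$. Double counting gives
$$\varepsilon\,\pi(B)\le\sum_{z\in V}\pi(z)\,\pi(N(z))<\varepsilon^2,$$
so $\pi(B)<\varepsilon$.

*Step 2: a separator made of rows.* Let $L_0,L_1,\dots$ be the breadth-first levels of the giant of $G-B$, starting from a row. Grow a connected set $O$ one vertex at a time. Take the rows level by level, and after each row add all its neighbors that are not yet in $O$. Stop as soon as $\pi(N[O])\ge\phi/10$.

The root $r$ satisfies $\pi(r)\le\pi(N(r))\le\varepsilon$, and each later step increases $\pi(N[O])$ by at most $\varepsilon$. Hence $\pi(N[O]\cup B)\le\phi/4$. Let $C$ be the giant of $G-(N[O]\cup B)$.

By expansion, the edges leaving $C$ have mass at least $\phi^2/10$. They end in $N(O)\cup B$. All columns of $N(O)$ are neighbors of the last row added, so they have measure at most $\varepsilon$. Therefore mass at least $\phi^2/10-2\varepsilon=\Omega(\phi^2)$ joins $C$ to rows of $N(O)\setminus B$.

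If the last row added lies in $L_{2j}$, then these rows lie in $L_{2j}$ or in $L_{2j+2}$. Keep the level that receives more mass, and define

- $O_0=L_0\cup\dots\cup L_{2j-2}$ and $Z=L_{2j-1}$, if we keep $L_{2j}$;
- $O_0=O\setminus L_{2j+1}$ and $Z=O\cap L_{2j+1}$, if we keep $L_{2j+2}$.

In both cases $O_0$ is connected, $O_0\cup Z\subseteq O$, and $Z$ is a set of columns in $N(O_0)$. Each kept row $w$ has a neighbor in $Z$ and none in $O_0$.

Group the kept rows by $\lfloor\log|N(w)\cap Z|\rfloor$, and let $K$ be the group that receives the most mass. The edges of $F$ between $K$ and $C$ have mass $\Omega(1/\log^3n)$.

*Step 3: growing a set inside $C$.* Order $C$ as $v_1,v_2,\dots$ so that $v_1$ is a row and every prefix $C_i=\{v_1,\dots,v_i\}$ is connected. For $v\in N[C]$, let $t(v)$ be the least $i$ with $v\in N[C_i]$. For an edge $wy$ with $w\in K$ and $y\in C$, we have $t(w)\ne t(y)$.

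Suppose first that at least half of the mass between $K$ and $C$ has $t(y)<t(w)$. For some fixed length, the dyadic intervals of that length split $(t(y),t(w))$ for an $\Omega(1/\log n)$ fraction of these edges.

For each such interval $I$, take the rows of $K$ with $t\in I^+$, together with their neighbors in $C$ that have $t\in I^-$. These columns lie outside $C_{\max I^-}$, because the chosen rows have no neighbor in that set. Lemma 4.3 therefore applies with $O_1=O$ and $O_2=C_{\max I^-}$. The resulting pieces are vertex-disjoint, and we are done.

Otherwise, let $F'$ be the set of edges of $F$ between $K$ and $C$ with $t(w)<t(y)$. It has mass $\Omega(1/\log^3n)$.

*Step 4: a second order on $K$.* Choose a column $y$ with probability proportional to its degree in $F'$. Then choose two independent uniform $F'$-neighbors $w,w'$ of $y$.

Order $Z$ at random, and let $\tau(w)$ be the position of the first neighbor of $w$ in $Z$. The sets $N(w)\cap Z$ and $N(w')\cap Z$ have sizes within a factor of two. So the first element of their union is adjacent to $w'$ with probability at least $1/3$. By symmetry, $t(w)\le t(w')$ with probability at least $1/2$. We can thus fix an order of $Z$ for which
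$$\Pr[\,t(w)\le t(w')\text{ and }\tau(w')\le\tau(w)\,]\ge 1/6.\tag{2}$$

We use the following selection rule. Let $(A_j)$ and $(A'_j)$ be two families of subsets of $K$, each pairwise disjoint, and put
$$\alpha=\Pr[\,w\in A_j\text{ and }w'\in A'_j\text{ for some }j\,].$$
For each column $y$, consider the indices $j$ for which $y$ has an $F'$-neighbor in $A'_j$. If there are any, put $y$ into the set $Y_j$ for which it has the most $F'$-neighbors in $A_j$.

The pieces $G[A_j,Y_j]$ are vertex-disjoint, and they contain at least an $\alpha$ fraction of $F'$. Indeed, let $a_j$ and $a'_j$ be the fractions of the $F'$-neighbors of $y$ that lie in $A_j$ and $A'_j$. Then $\sum_ja_ja_j'\le\max\{a_j:a'_j>0\}$, and we average over $y$.

By (2), one of the following three events has probability at least $1/18$.

1. *$t(w)=t(w')$.* Take $A_j=A'_j=\{w\in K:t(w)=j\}$. These rows are all adjacent to the column $v_j$, so each piece has load at most $k$ by (1).

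2. *$\tau(w)=\tau(w')$.* Take the level sets of $\tau$. The rows of each set again share a neighbor, so (1) applies.

3. *$t(w)<t(w')$ and $\tau(w')<\tau(w)$.* Fix the most likely pair of lengths for the dyadic intervals that split these two pairs. For intervals $I,J$ of those lengths, let
$$A_{I,J}=\{w\in K:t(w)\in I^-,\ \tau(w)\in J^+\},\qquad A'_{I,J}=\{w\in K:t(w)\in I^+,\ \tau(w)\in J^-\}.$$
Then $\alpha=\Omega(1/\log^2n)$.

In the third case, let $O_1=C_{\max I^-}$. Let $O_2$ consist of $O_0$, the first $\max J^-$ columns of $Z$, and $A'_{I,J}$. Both sets are connected. They are anticomplete, because $O$ is anticomplete to $C$ and the rows of $A'_{I,J}$ have $t>\max I^-$.

The rows of $A_{I,J}$ lie in $N(O_1)\setminus N[O_2]$. Each $y\in Y_{I,J}$ has an $F'$-neighbor $w'\in A'_{I,J}$. Hence $y\in N(O_2)$, and $t(y)>t(w')>\max I^-$ gives $y\notin N[O_1]$. By Lemma 4.3, each piece has load at most $2$.

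In every case the pieces contain mass $\Omega(1/\log^5n)$. ∎

**Theorem 5.2.** *If (1) holds, then $G$ has load $O(k\log^6n)$.*

*Proof.* Let $F$ be the graph of edges not yet covered. Discard isolated vertices. While some part of $F$ is not an expander, split it along a violating cut and set the cut edges aside.

Charge these edges to the side of smaller volume, at most $\phi$ per edge end. An edge end is charged at most $2\log n$ times, because the volume of its part halves each time. So at most $4\phi\log n\cdot|E(F)|=|E(F)|/2$ edges are set aside.

Apply Lemma 5.1 to each expander, inside the piece induced by its vertices. This covers an $\Omega(1/\log^5n)$ fraction of $F$ and adds at most $k$ to the load. After $O(\log^6n)$ rounds no edge remains. ∎

## 6 Matrices That Are $\Gamma$-Free Between Classes

Identify each row with its set of neighbors. Suppose that the columns are linearly ordered and the rows are partitioned into nonempty classes $X_1,\dots,X_m$. We say that the piece is *$\Gamma$-free between classes* if, for $h<i$, $y\in X_h$, $x\in X_i$ and columns $a<b$,
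$$a,b\in y\ \text{ and }\ a\in x\quad\Longrightarrow\quad b\in x.$$

**Theorem 6.1.** *Suppose that a piece is $\Gamma$-free between classes, and that each class, taken with all the columns, has load at most $k$. Then the piece has load $O(k\log^2n+\log^4n)$. Apart from restrictions of the given tiles, only tiles with nested rows are needed.*

*Proof.* Write $a\to_tb$ if every row of a class after $X_t$ that contains $a$ also contains $b$. This relation is transitive, and it grows with $t$. It holds whenever $a\le b$ lie in a common row of $X_1\cup\dots\cup X_t$.

*Growing chains.* For each column $a$, set $U_0(a)=\{a\}$. If no row of $X_t$ meets $U_{t-1}(a)$, set $U_t(a)=U_{t-1}(a)$. Otherwise, let $c$ be the smallest column of $U_{t-1}(a)$ that lies in a row of $X_t$. Choose such a row $y$, and set
$$U_t(a)=U_{t-1}(a)\cup\{b\in y:b\ge c\}.$$
For $t>m$ nothing changes. We claim that
$$b\to_tb'\quad\text{for all }b\le b'\text{ in }U_t(a).\tag{3}$$
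By induction, $y$ contains every column of $U_{t-1}(a)$ from $c$ onward. So the part of $U_t(a)$ from $c$ onward lies in $y$, and the part up to $c$ lies in $U_{t-1}(a)$. Transitivity through $c$ gives (3).

Let $D_t(v)=\{a:v\in U_t(a)\}$. These sets are nonempty and grow with $t$. Suppose that $u<v$ lie in a row of $X_t$, and that $u$ also lies in a row of $X_{t'}$ with $t'>t$. Then
$$D_{t-1}(u)\subseteq D_{t'}(v).\tag{4}$$
To see this, take $a\in D_{t-1}(u)$. At time $t'$ the chosen column $c$ is at most $u$. The chosen row therefore contains $u$ by (3), and it contains $v$ because $u\to_tv$.

Define the *rank* of $v$ at time $t$ as $\lfloor\log_{4/3}|D_t(v)|\rfloor$. It increases $O(\log n)$ times.

*Exceptional edges.* Suppose $v$ lies in a row of $X_t$. The *gap* $g$ of $(t,v)$ is the least $g\ge1$ such that $v$ lies in a row of $X_{t+g}$. Call $(t,v)$ *exceptional* if there is no such $g$, or if the rank of $v$ differs at times $t-1$ and $t+2g$.

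Fix a time $s$ at which the rank of $v$ increases. If $t\le s\le t+2g$, then the next class that meets $v$ has index at least $t+(s-t)/2$. So $s$ accounts for only $O(\log n)$ values of $t$. Each column is thus in $O(\log^2n)$ exceptional pairs.

Restrict the given tiles of $X_t$ to the columns $v$ for which $(t,v)$ is exceptional. This covers the corresponding edges with load $O(k\log^2n)$.

*The other edges.* For $x\in X_t$, group the remaining columns $v\in x$ by their rank at time $t-1$ and by $\lfloor\log g\rfloor$. There are $O(\log^2n)$ groups.

Consider a group of rank $r$, and put $d=(4/3)^r$. Let $u$ be its smallest column, and let $v$ be any of its columns. Their gaps satisfy $g_u<2g_v$. By (4), the set $D_{t+2g_v}(v)$ contains both $D_{t-1}(u)$ and $D_{t-1}(v)$. Since $(t,v)$ is not exceptional, this set has size less than $4d/3$. Hence
$$|D_{t-1}(u)\cap D_{t-1}(v)|\ge 2d/3.\tag{5}$$

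For each rank $r$, form a set $R_r$ by sampling columns independently with probability $\min\{1,c_0\log n/d\}$, where $c_0$ is a large constant. By Chernoff's bound we can fix samples with two properties. First, $R_r$ meets every intersection in (5) of rank $r$. Second, it has $O(\log n)$ elements in every set $D_t(v)$ of rank $r$.

For $a\in R_r$, define two sets.

- $X_{r,a}$ contains each row $x\in X_t$ that has a group of rank $r$ whose smallest column $u$ satisfies $a\in D_{t-1}(u)$.
- $Y_{r,a}$ contains each column $v$ with $a\in D_t(v)$ at some time $t$ when $v$ has rank $r$.

A row lies in $O(\log^3n)$ of these sets. A column lies in $O(\log^2 n)$ of them, since $D_t(v)$ only grows. By (5), every remaining edge $xv$ with $x\in X_t$ lies in some $G[X_{r,a},Y_{r,a}]$ with $v\in U_{t-1}(a)$.

Finally, for each dyadic interval $I$, take the rows of $X_{r,a}$ whose class index is in $I^+$, and the columns of $Y_{r,a}$ that first enter $U_t(a)$ at a time in $I^-$. By (3), each of these rows is an upper segment of these columns. The rows are therefore nested, and the piece is a tile. These tiles cover the remaining edges with load $O(\log^4n)$. ∎

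## 7 Doubly Lexical Orderings and the Cover

Duplicating a vertex preserves tiles, so we may assume that the support has distinct rows and distinct columns. From now on, entries refer to the support.

Fix a *doubly lexical ordering* [Lub87]. In our convention, at the first column where two rows differ, the earlier row has a $1$, and the same holds with rows and columns exchanged.

We organize the columns into a binary tree of *blocks*. The root is the set of all columns. The *pivot* of a block with at least two columns is the first row that is not constant on it. The pivot splits the block into a left child, where it is $1$, and a right child, where it is $0$. Blocks are intervals, and pivots get later as we descend the tree. Blocks of rows and their pivot columns are defined in the same way.

A set of rows is *separated* by a set of columns if any two of the rows differ in one of those columns.

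**Lemma 7.1.** *Let $Y$ be a block of columns, and let $X$ be a set of rows separated by the columns to the left of $Y$. Then $G[X\cap N(z),Y]$ is a tile for every $z\in Y$. Consequently, $G[X,Y]$ has load $O(\log^6n)$.*

*Proof.* Suppose that $G[X\cap N(z),Y]$ has an induced cycle of length at least six. Let $m$ be its last row, and let $x\,u\,m\,u'\,x'$ be the subpath of the cycle centered at $m$. The rows $x,x',m$ are not constant on $Y$, so none of them precedes the pivot of $Y$.

Let $R$ be the set of rows that precede this pivot and are zero on $Y$. Let $P$ be the set of columns to the left of $Y$ that are not adjacent to $m$. Then $R\cup P$ is anticomplete to $\{u,m,u',z\}$. We show that $x$ and $x'$ are joined through $R\cup P$, which contradicts Lemma 4.2.

For $r\in R\cup\{x,x'\}$, let $f(r)$ be the first column where $r$ differs from $m$. Since $r$ precedes $m$, this column is adjacent to $r$ and not to $m$. It lies to the left of $Y$. For $x$ and $x'$ this is the hypothesis. For $r\in R$ it holds because $r$ differs from $m$ at $u$ and is zero on $Y$. Thus $f(r)\in P$.

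For $c\in P$, let $g(c)$ be the first row where $c$ differs from $u$. This row is the pivot of a proper ancestor of $Y$, and it is adjacent to $c$ and zero on $Y$. Thus $g(c)\in R$.

Both $f$ and $g$ are nondecreasing, because the orders are lexicographic. Also $f(g(c))\le c$, because $g(c)$ and $m$ differ at $c$. So $h=f\circ g$ is a nondecreasing map on $P$ with $h(c)\le c$. Moreover, $c$ and $h(c)$ have the common neighbor $g(c)\in R$.

Let $c^*$ be the last fixed point of $h$. Since $g(c^*)$ precedes $x$, we have $c^*=f(g(c^*))\le f(x)$. The iterates of $h$ starting from $f(x)$ never increase and never pass below $c^*$, so they end at $c^*$. The same is true starting from $f(x')$. This gives the required path.

The load bound now follows from Theorem 5.2, applied to $G[X,Y]$. ∎

**Lemma 7.2.** *Let $Y^+$ be the set of columns to the right of a block $Y$, and let $X$ be a set of rows separated by the columns outside $Y^+$. Then $G[X,Y^+]$ has load $O(\log^{14}n)$. If $M$ is binary, it has load $O(\log^8n)$.*

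*Proof.* The set $Y^+$ is a union of consecutive blocks $Y_1,Y_2,\dots$, each the right child of an ancestor of $Y$. Let $r_j$ be the pivot of the parent of $Y_j$. Then $r_j$ is adjacent to all of $Y_1\cup\dots\cup Y_{j-1}$ and to none of $Y_j$. By Lemma 7.1, each $G[X,Y_j]$ has load $O(\log^6n)$.

Fix a row $x_0\in X$, and let $W=Y^+\cap N(x_0)$. Sort $X$ again, in lexicographically decreasing order of its entries in $W$. We claim the following.

> If $m\in W\cap Y_j$ is adjacent to rows $x_1<x_2$, and a column $b\in W$ in an earlier block is adjacent to $x_2$, then $b$ is adjacent to $x_1$.

Suppose not, and let $a$ be the first column of $W$ where $x_1$ and $x_2$ differ. Then $a$ precedes $b$, and $a$ is adjacent to $x_1$ but not to $x_2$. So $a\,x_1\,m\,x_2\,b$ is an induced path, and $x_0$ is adjacent to $a$, $m$ and $b$. The path $a\,r_j\,b$ contradicts Lemma 4.2.

The claim says that the transpose of $G[X,W]$ is $\Gamma$-free between the nonempty classes $W\cap Y_j$, once we reverse both the order of the classes and the order of $X$. By Theorem 6.1, $G[X,W]$ has load $O(\log^8n)$. This holds for every $x_0\in X$. Theorem 5.2, applied to the transpose of $G[X,Y^+]$, now gives load $O(\log^{14}n)$.

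If $M$ is binary, the induced 6-cycle $a\,x_1\,m\,x_2\,b\,r_j$ is already forbidden. The claim then holds with $W=Y^+$, and Theorem 6.1 alone gives $O(\log^8n)$. ∎

*Proof of Theorem 1.1.* In the tree of row blocks, call a larger child of each block *heavy* and the other child *light*. The path from the root to a row enters at most $\log n$ light children.

Number the columns $1,\dots,q$. Let $s(x)$ be the pivot column at which the path to the row $x$ last enters a light child. Set $s(x)=0$ for the one row whose path never does. Two rows $x\ne x'$ differ at a column no later than $\max\{s(x),s(x')\}$, because one of them enters a light child where their paths part.

*Edges to the right of $s(x)$.* Let $E$ be the set of edges $xc$ with $s(x)<c$. The row with $s(x)=0$ is covered by one tile. We cover the rest of $E$ recursively.

A subproblem is a set $S$ of columns. It must cover the edges $xc\in E$ with $s(x)\in S$ and $c\in S$. Initially $S$ is the set of all columns, and there is nothing to do when $|S|=1$.

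If $|S|\ge2$, descend the tree of column blocks, always entering the child with more columns of $S$. Stop at the first block $Y$ with $|Y\cap S|\le\frac23|S|$. Then $|Y\cap S|>\frac13|S|$. The edges fall into three groups.

- If $c\in Y$ and $s(x)\notin Y$, then $s(x)$ is to the left of $Y$. The rows with this property are separated by the columns to the left of $Y$, so Lemma 7.1 applies.
- If $s(x)\in Y$ and $c\notin Y$, then $c\in Y^+$. The rows with $s(x)\in Y$ are separated by the columns outside $Y^+$, so Lemma 7.2 applies.
- All other edges belong to the subproblems $S\cap Y$ and $S\setminus Y$.

We restrict all tiles to the columns of $S$ and the rows with $s(x)\in S$. Subproblems at the same depth are then vertex-disjoint, and the depth is $O(\log n)$. Hence $E$ has load $k=O(\log^{15}n)$, or $k=O(\log^9n)$ if $M$ is binary.

*All edges.* Fix a row $x$. Let $c_1<\dots<c_\ell$ be the pivots at which its path enters light children, and put $c_0=0$ and $c_{\ell+1}=q+1$. Let $\rho_i$ be the row reached by following this path through its first $i$ light children and taking only heavy children afterwards. Then $s(\rho_i)=c_i$, and $x$ agrees with $\rho_i$ on all columns before $c_{i+1}$.

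The edges $xc_i$ are covered by single-column tiles, with load $O(\log n)$. Partition each open interval $(c_i,c_{i+1})$ into $O(\log n)$ dyadic intervals $J$, and say that $x$ *copies* $\rho_i$ on each such $J$.

For each tile $G[X,Y]$ in the cover of $E$ and each dyadic interval $J$, take the columns $Y\cap J$ and all rows that copy a row of $X$ on $J$. This piece is a tile, since its rows duplicate rows of $G[X,Y\cap J]$. These tiles cover all remaining edges, with load $O(k\log^2n)$. ∎

## 8 Row and Column Labels

**Theorem 8.1 (Chakraborty–Jo [CJ26]).** *Every $p\times q$ $\Gamma$-free matrix has row and column labels of $O(\log^2(p+q))$ bits from which an entry is decoded in constant time. They can be constructed in $O(pq)$ time.*

By [AF84], this theorem applies to the support of every tile after its rows and columns are permuted.

*Proof of the upper bounds in Theorem 1.2.* In a tile, every induced cycle is a 4-cycle. Since $M$ is balanced, such a cycle has an even number of entries $-1$. Induced cycles generate the cycle space, so the same is true of every cycle in the tile. Hence the vertices of the tile can be given signs $\sigma$ such that $M(x,c)=\sigma(x)\sigma(c)$ on each of its edges.

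Number the tiles of Theorem 1.1. For each tile containing it, a vertex stores the number of the tile, its sign in the tile, and its label from Theorem 8.1. These records have $O(\log^2n)$ bits each and are sorted by tile number.

The decoder merges the two lists. If a common tile reports an edge, it outputs the product of the two signs. Otherwise it outputs $0$. This is correct because the tiles are induced subgraphs that cover all edges. The time is linear in the number of records. ∎

## 9 Information-Theoretic Bounds

If a class has $b$-bit labels, then it has at most $2^{O(nb)}$ members of size $n$, since the labels determine the matrix. Every $\Gamma$-free matrix is balanced. Spinrad's count [Spi95] therefore gives $b=\Omega(\log^2n)$, which completes the proof of Theorem 1.2. The same observation, applied to our labels, bounds the number of balanced matrices.

**Corollary 9.1.** *The number of balanced $m\times m$ matrices is between $2^{\Omega(m\log^2m)}$ and $2^{O(m\log^{19}m)}$. For binary matrices the upper bound is $2^{O(m\log^{13}m)}$.*

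Two natural relaxations of the condition on cycles destroy these bounds.

**Proposition 9.2.** *The following classes need labels of $n^{\Omega(1)}$ bits: for any fixed $g$, the bipartite graphs with no induced cycle of length at most $g$; and the bipartite graphs with no induced cycle of length at least eight.*

*Proof.* For each $g$, there are bipartite graphs of girth more than $g$ with $n^{1+\Omega(1)}$ edges [Erd59]. Their subgraphs give $2^{n^{1+\Omega(1)}}$ members of the first class.

For the second class, take $g=8$ and exchange zeros and ones. The bipartite complement of an 8-cycle is an 8-cycle, and that of a longer even cycle contains a 4-cycle. So none of these matrices has an induced cycle of length at least eight. ∎

## 10 Construction Time

**Theorem 10.1.** *The cover of Theorem 1.1 and the labels of Theorem 1.2 can be constructed in expected polynomial time.*

*Proof.* Doubly lexical orderings can be found in polynomial time, and they make totally balanced matrices $\Gamma$-free after reversal [Lub87].

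We never need to test whether a graph is an expander. The proof of Lemma 5.1 uses expansion only for the components of $G-B$ and of $G-(N[O]\cup B)$. So we run it on any part of $F$. If one of these components gives a violating cut, we split the part there and start again on both sides. The charging argument of Theorem 5.2 is unchanged.

A random order of $Z$ satisfies (2), with $1/12$ in place of $1/6$, with constant probability. The samples $R_r$ also succeed with constant probability. Both conditions can be checked in polynomial time, and we repeat until they hold. All other steps are explicit. ∎

## 11 Applications

### 11.1 Graphs and hypergraphs

A bipartite graph is *balanceable* if its edges can be signed to give a balanced matrix. Truemper characterized these graphs by excluding odd wheels and odd three-path configurations [Tru82, CCV06].

**Corollary 11.1.** *Each of the following classes has polylogarithmic adjacency or incidence labels:*

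1. *balanceable bipartite graphs, including all bipartite graphs with no induced cycle of length $2\bmod4$;*
2. *balanced hypergraphs, where $n$ counts vertices and hyperedges;*
3. *graphs whose closed-neighborhood matrix is balanced.*

*Each also has a representation in $n\log^{O(1)}n$ bits with polylogarithmic query time.*

*Proof.* Apply Theorem 1.2 to the corresponding matrix. In case 1, a vertex also stores its side. In case 3, it stores its index, its row label and its column label. For the last statement, store all labels in an array. ∎

These classes contain, respectively, the chordal bipartite graphs, the $\beta$-acyclic hypergraphs and the strongly chordal graphs treated in [CJ26].

### 11.2 Biclique covers

**Corollary 11.2.** *The edges of a balanceable bipartite graph can be covered by bicliques so that every vertex lies in $\log^{O(1)}n$ of them.*

*Proof.* Give each tile a $\Gamma$-free ordering, and apply Theorem 6.1 with one row per class. This covers the tile by pieces with nested rows, with load $O(\log^4n)$. In such a piece, each row is an upper segment of the columns. Partitioning these segments into dyadic intervals gives bicliques, with each vertex in $O(\log n)$ of them. ∎

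Given this cover, the Boolean product of the support of $M$ with any vector takes $n\log^{O(1)}n$ time. Also, a balanceable graph with no $K_{s,s}$ has at most $sn\log^{O(1)}n$ edges, because each biclique has a side of size less than $s$.

## 12 Related Work

**Balanced matrices.** Conforti, Cornuéjols and Rao [CCR99] decomposed binary balanced matrices along cutsets and obtained a polynomial recognition algorithm. Conforti, Cornuéjols, Kapoor and Vušković [CCKV01] extended this to the signed case. Our proof does not use these theorems. Lemmas 4.1 and 4.2 are instances of the usual parity argument that excludes odd wheels and odd three-path configurations.

**Adjacency labeling.** The closest earlier result is [CJ26], which we use for the tiles. Recent general results give $O(\log^2n)$-bit labels for small hereditary classes [SZZ26] and $n^{o(1)}$-bit labels for monadically dependent classes [DMMPT26]. Neither applies here. Subdividing every edge of an arbitrary bipartite graph once gives a balanced graph, so the class has quadratic neighborhood complexity.

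**Origins of the techniques.** Section 6 adapts the doubling of descendant sets from [CJ26], which in turn relates to Spinrad's reachability construction [Spi95]. The gaps are introduced here to tolerate copies of $\Gamma$ inside a class. The path in Lemma 7.1 is a variant of Lubiw's extension of a $\Gamma$ to an induced cycle [Lub87].

Covering a set from a connected set of breadth-first levels is standard in the study of $\chi$-boundedness [SS20]. We also use expander decomposition [KVV04], the first-element sampling of Broder [Bro97], and heavy paths [ST83].

## 13 Conclusion and Further Directions

Every balanced matrix is a union of totally balanced submatrices with polylogarithmic overlap. This determines the label length of balanced matrices up to a polynomial, and the logarithm of their number up to a polylogarithmic factor.

**The exponent.** We know no family of balanced matrices that needs more than $\Theta(\log^2n)$ bits per label. Is that the true order, and can entries be decoded in constant time? Both would follow if the load in Theorem 1.1 could be made constant.

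**Other cycle lengths.** Proposition 9.2 shows that some forbidden sets of cycle lengths force polynomial labels. It would be interesting to determine which sets give polylogarithmic labels.
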